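\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hyp}{\mathbb H^2}
\newcommand{\psl}{\mathrm{PSL}(2,\R)}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arcsinh}{arcsinh}

\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{cora}[thma]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

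\title[Bowditch's question for small Euler numbers]{Bowditch's question for surface group representations with small Euler number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every representation of a closed surface group of genus $g$ into $\psl$ with Euler number at most $2g/9$ in absolute value sends some essential simple closed curve to a non-hyperbolic element. This answers a question of Bowditch on these components of the representation variety. When the Euler number is at most $g-1$ in absolute value, we find simple closed curves of arbitrarily small translation length.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Let $S$ be a closed oriented surface of genus $g\ge2$ and let $\rho\colon\pi_1(S)\longrightarrow\psl$ be a representation. Its Euler number $\eu(\rho)$ is an integer of absolute value at most $2g-2$. By \cite{Gol88}, it labels the connected components of the representation variety, and its two extremal values characterize Fuchsian representations. For a closed curve $\gamma$, let $\ell_\rho(\gamma)$ be the translation length of $\rho(\gamma)$ in the hyperbolic plane, which is positive exactly when $\rho(\gamma)$ is hyperbolic. We set
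\begin{equation}
  \sys(\rho)=\inf\big\{\,\ell_\rho(\gamma)\ \big|\ \gamma\text{ is an essential simple closed curve}\,\big\},
\end{equation}
and we call $\rho$ \textit{totally hyperbolic} if $\ell_\rho(\gamma)>0$ for every essential simple closed curve $\gamma$. Fuchsian representations are totally hyperbolic. In \cite[Question C]{Bow} Bowditch asked whether they are the only ones.

\smallskip

\noindent March\'e--Wolff answered the question affirmatively in genus two in \cite{MW16,MW19}. They also showed that an affirmative answer for almost every representation implies the ergodicity conjecture of Goldman \cite{Gol06}. In higher genus, Bobb--Farre--Smillie treated representations close to solvable ones in \cite{BFS}, and Lin recently settled the whole component of Euler number zero in \cite{Lin}. For small non-zero Euler numbers, Wan then proved in \cite{Wan} that the totally hyperbolic representations form a set of measure zero. Bowditch's question, however, concerns \textit{every} representation, and a statement of this kind does not reach, for instance, the discrete or the non-faithful ones. To our knowledge, the question was open on every non-extremal component of non-zero Euler number in genus $g\ge3$. Our main result is the following.

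\begin{thma}\label{thm:A}
Let $\rho\colon\pi_1(S)\longrightarrow\psl$ be a representation with $|\eu(\rho)|\le 2g/9$. Then $\rho$ sends some essential simple closed curve to a non-hyperbolic element.
\end{thma}

\noindent Thus the answer is affirmative on a positive proportion of the components, and for each fixed Euler number it is affirmative in all but finitely many genera. No assumption is made on the kernel or the image of $\rho$. On about half of the components we obtain a slightly weaker conclusion, again for every representation.

\begin{thma}\label{thm:B}
Let $\rho\colon\pi_1(S)\longrightarrow\psl$ be a representation with $|\eu(\rho)|\le g-1$. Then $\sys(\rho)=0$.
\end{thma}

\begin{cora}\label{cor:C}
Every representation with discrete image and $|\eu(\rho)|\le g-1$ sends some essential simple closed curve to a non-hyperbolic element.
\end{cora}

\noindent When the image is a closed surface group, Corollary \ref{cor:C} follows from Gabai's simple loop theorem \cite{Gab}. Here the image is allowed to have torsion.

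\subsection{From representations to geometry} A branched hyperbolic structure on $S$ is a hyperbolic metric with finitely many cone points whose angles are multiples of $2\pi$. It has a holonomy representation $\rho$, and its area equals $2\pi\eu(\rho)$. These structures are the hyperbolic counterpart of translation surfaces, with the holonomy in the role of the absolute periods. Tan showed in \cite{Tan} that some representations with positive Euler number are not holonomies, while Deroin--Tholozan showed in \cite{DT} that all almost extremal ones are. The result we rely on is due to Lin: every totally hyperbolic representation is a holonomy, see Theorem \ref{thm:lin}. This is the only recent result used in our proofs. It turns Bowditch's question into a question about branched hyperbolic surfaces, and a small Euler number then means a small area and a large amount of branching.

\subsection{Structures with fixed holonomy} The idea behind the present paper comes from the work of Chen--Faraco \cite{CF} on relative periods of abelian differentials. They keep the absolute periods fixed and treat the zeros as free parameters. Starting from a differential with a single zero, they break it up and move the resulting zeros along twin paths until the prescribed relative periods are reached. The same surgeries are available in hyperbolic geometry, see \cite{Tan,CDF14}, and they preserve the holonomy. We use the freedom they provide as an obstruction. For a totally hyperbolic representation nothing stops the branch points from moving, and we show that this is incompatible with having many of them.

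\subsection{The strategy of proving the main Theorems} For Theorem \ref{thm:B} we break up the branch points. If $\sys(\rho)>0$, this yields a compact subset of the moduli space $\mathcal M_g$ which is a union of holomorphic families of dimension $2g-2-|\eu(\rho)|$. Diaz proved in \cite{Dia} that compact subvarieties of $\mathcal M_g$ have dimension at most $g-2$. Our set need not be a subvariety, but the proof of Diaz's bound by Grushevsky--Krichever \cite{GK} adapts to it. Branched structures and the moduli space of curves also appear together in \cite{Wan}.

\smallskip

\noindent For Theorem \ref{thm:A} we run the procedure of \cite{CF} backwards and merge all branch points into a single point $P$. For translation surfaces such a merging was carried out by Calsamiglia--Deroin--Francaviglia in \cite{CDF23}. In our setting twin paths may cross, so the movement has to be made in many small steps, and total hyperbolicity is what makes their number finite. We then consider a ball of a fixed radius about $P$. A theorem of Goldman on one-holed tori \cite{Gol03}, which is also a key tool in \cite{MW16}, forces this ball to be planar. All the genus must therefore come from the complementary regions, and we show that each unit of genus costs area more than $4\pi/9$.

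\subsection{Larger Euler numbers} We do not answer Bowditch's question in full. For $g\ge3$, our arguments leave it open when $2g/9<|\eu(\rho)|<2g-2$, apart from Corollary \ref{cor:C}. In particular, Theorem \ref{thm:A} covers a non-zero Euler number only from genus five on. Theorem \ref{thm:B} shows that a counterexample with $|\eu(\rho)|\le g-1$ would have hyperbolic simple closed curves of arbitrarily small translation length. For punctured surfaces the question has a negative answer in general, as shown by Yang in \cite{Yan}.

\subsection{Structure of the paper} In \S\ref{sec:prelim} we recall branched hyperbolic structures and collect the trace estimates we need. In \S\ref{sec:surgeries} we describe how to break up, move and merge branch points. In \S\ref{sec:thick} we prove Theorem \ref{thm:B} and Corollary \ref{cor:C}. Finally, in \S\ref{sec:onepoint} we bound from below the area of a structure with one branch point and deduce Theorem \ref{thm:A}.

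\section{Preliminaries of branched hyperbolic structures and their holonomy}\label{sec:prelim}

\subsection{Branched hyperbolic structures} We begin with the main definition.

\begin{defn}
A \textit{branched hyperbolic structure} on $S$ with holonomy $\rho$ consists of a complex structure $X$, compatible with the orientation, and a non-constant $\rho$-equivariant holomorphic map $\dev\colon\widetilde X\longrightarrow\hyp$. A point at which $\dev$ has local degree $a+1\ge2$ is a \textit{branch point of order $a$}.
\end{defn}

\noindent We endow $X$ with the pull-back of the hyperbolic metric. It has a cone angle $2\pi(a+1)$ at a branch point of order $a$, so the universal cover $\widetilde X$ is a $\mathrm{CAT}(-1)$ space. In particular, each homotopy class of paths with fixed endpoints contains a unique geodesic, and a non-constant geodesic loop is never null-homotopic. A geodesic with no branch point in its interior develops isometrically onto a segment of $\hyp$.

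\subsection{Volume} Let $k$ be the sum of the orders of the branch points. With our sign convention for the Euler number, we have
\begin{equation}\label{eq:volume}
  \area(X)=2\pi\,(2g-2-k)=2\pi\eu(\rho).
\end{equation}
Reversing the orientation of $S$ changes the sign of $\eu(\rho)$ and has no effect on the functions $\ell_\rho$ and $\sys$. In this terminology, \cite[Theorem 1.1]{Lin} reads as follows.

\begin{thm}[Lin]\label{thm:lin}
Let $\rho\colon\pi_1(S)\longrightarrow\psl$ be totally hyperbolic. Then, after reversing the orientation of $S$ if necessary, $\rho$ is the holonomy of a branched hyperbolic structure.
\end{thm}

\subsection{Displacement and traces} For $w\in\hyp$ and $A\in\psl$ we write $s_w(A)=\sinh\big(\dist(w,Aw)/2\big)$. If $A$ is hyperbolic with translation length $\ell$, and its axis lies at distance $d$ from $w$, then
\begin{equation}\label{eq:displ}
  s_w(A)=\sinh(\ell/2)\cosh d .
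\end{equation}
It follows that, for $A$ hyperbolic,
\begin{equation}\label{eq:loglip}
  s_w(A)\le e^{\dist(w,w')}\,s_{w'}(A).
\end{equation}

\smallskip

\textit{Our convention.} A hyperbolic element is identified with its lift to $\mathrm{SL}(2,\R)$ of positive trace, unless otherwise stated. The trace of a commutator does not depend on the lifts.

\begin{lem}\label{lem:traces}
Let $A,B$ be hyperbolic and assume that $s_w(A)\,s_w(B)\le1$ for some $w\in\hyp$. Then
\begin{itemize}
  \item[1.] $-2\le\tr[A,B]\le18$, and
  \item[2.] if $A$ and $B$ have the same translation length, then $-2\le\tr(AB)\le6$.
\end{itemize}
\end{lem}

\begin{proof}
Write $A=\cosh(\ell_A/2)\,I+aN_A$ with $a=\sinh(\ell_A/2)$, $\tr N_A=0$ and $N_A^2=I$. Define $b$ and $N_B$ likewise, and set $n=\frac12\tr(N_AN_B)$. If the two axes meet in $\hyp$ or at infinity then $|n|\le1$, and otherwise $|n|$ is the hyperbolic cosine of their distance. Hence $|n|\le\cosh(d_A+d_B)$, where $d_A,d_B$ are the distances from $w$ to the axes. By \eqref{eq:displ}, our assumption reads $ab\cosh d_A\cosh d_B\le1$.

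\smallskip

\noindent The first claim follows from the identity $\tr[A,B]=2+4a^2b^2(n^2-1)$ and the bounds
\[
  -1\le n^2-1\le\sinh^2(d_A+d_B)\le4\cosh^2d_A\cosh^2d_B .
\]
If $a=b$, then $\tr(AB)=2+2a^2(1+n)$. The second claim follows since $|1+n|\le1+\cosh(d_A+d_B)\le2\cosh d_A\cosh d_B$.
\end{proof}

\subsection{Handles} A \textit{handle} is an embedded one-holed torus $T\subset S$. Its boundary is essential because $g\ge2$, and every member of a basis of $\pi_1(T)$ is freely homotopic to an essential simple closed curve. The number $\kappa(T)=\tr[\rho(\alpha),\rho(\beta)]$ is the same for all bases $\{\alpha,\beta\}$. The next lemma is due to Goldman \cite{Gol03}, see also \cite[\S2]{MW16}. We include its short proof.

\begin{lem}[Goldman]\label{lem:handle}
If $\rho$ is totally hyperbolic, then no handle $T$ satisfies $-2\le\kappa(T)\le18$.
\end{lem}

\begin{proof}
Since $\partial T$ is hyperbolic, we only need to exclude $2<\kappa\le18$. For a basis with images $A,B$, lifted arbitrarily, the traces $x=\tr A$, $y=\tr B$ and $z=\tr AB$ exceed $2$ in absolute value and satisfy
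\[
  x^2+y^2+z^2-xyz-2=\kappa .
\]
If $xyz<0$, the left-hand side would exceed $18$. Hence $xyz>0$ for every basis. After changing the lifts and the basis, we may assume $2<x\le y\le z$. The basis with images $A,B^{-1}$ has traces $x$, $y$ and $z'=xy-z$, so $z'>2$. The numbers $z$ and $z'$ are the roots of $f(t)=t^2-xyt+x^2+y^2-2-\kappa$, and
\[
  f(y)=(x-2)(x+2-y^2)-(\kappa-2)<-(\kappa-2).
\]
Therefore $z'<y<z$ and $(z-y)(y-z')>\kappa-2$, which gives $z-z'>2\sqrt{\kappa-2}$. We can thus lower the positive number $x+y+z$ by a fixed amount infinitely many times, which is absurd.
\end{proof}

\section{Surgeries on branched hyperbolic structures}\label{sec:surgeries}

\noindent The first two surgeries below are the hyperbolic versions of those in \cite[\S3]{CF}, and go back to \cite{Tan,CDF14}. Both take place inside discs. Hence the new surface is again identified with $S$, and the holonomy does not change.

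\subsection{Breaking up a branch point} We need the complex-analytic form of this surgery, as in the appendix of \cite{CDF14}.

\begin{lem}\label{lem:break}
Let $X$ carry a branched hyperbolic structure with holonomy $\rho$ and total order $k$. Then there is a holomorphic family of compact Riemann surfaces $(X_u)_{u\in U}$ over a neighborhood $U$ of $0$ in $\C^k$, with $X_0=X$, such that
\begin{itemize}
  \item[1.] every $X_u$ carries a branched hyperbolic structure with holonomy $\rho$, and
  \item[2.] the induced map from $U$ to Teichm\"uller space has discrete fibres.
\end{itemize}
\end{lem}

\begin{proof}
Near a branch point of order $a$, choose a coordinate $z$ and a disc model of $\hyp$ in which $\dev=z^{a+1}$. For small $u_0,\dots,u_{a-1}$ let
\[
  q_u(\zeta)=\zeta^{a+1}+u_{a-1}\zeta^{a-1}+\dots+u_0 .
\]
Remove a small disc about the branch point, and glue in a disc of the $\zeta$-plane along an annulus by the map $z=\zeta\,\big(q_u(\zeta)/\zeta^{a+1}\big)^{1/(a+1)}$. The gluing is holomorphic in $u$, and $q_u$ extends the developing map over the new disc. Doing this at every branch point gives a family with the first property.

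\smallskip

\noindent For the second, we note that a marked Riemann surface admits at most one non-constant $\rho$-equivariant holomorphic map to the disc. Indeed, if $f_1\ne f_2$ were two such maps, then
\[
  \log\sinh^2\frac{\dist(f_1,f_2)}2=\log|f_1-f_2|^2-\log\big(1-|f_1|^2\big)-\log\big(1-|f_2|^2\big)
\]
would be a subharmonic function on a compact surface with non-zero Laplacian. Consequently, all parameters in a given fibre have the same developing map, and so the same countable set of critical values. Only finitely many polynomials of the form $q_u$ have prescribed critical values. The fibres are therefore countable analytic sets, and hence discrete.
\end{proof}

\subsection{Twin paths and movement of branch points}\label{ssec:move}

\begin{defn}[Twin paths]
Let $P$ be a branch point of order $a$ and let $c_0$ be a geodesic segment starting at $P$. The \textit{twins} of $c_0$ are the geodesic segments $c_0,\dots,c_a$ of the same length that leave $P$ at angles $0,2\pi,\dots,2\pi a$ from $c_0$, measured counterclockwise. We use them only when they have no branch point in their interior, so that they all develop onto the same segment. They form a \textit{star} if they are embedded and pairwise disjoint away from $P$.
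\end{defn}

\begin{defn}[Movement of a branch point]
Suppose that the twins of $c_0$ form a star. Cut $X$ along it, and glue the left side of $c_i$ to the right side of $c_{i+1}$, with indices modulo $a+1$. We say that the resulting structure $X'$ is obtained by \textit{moving $P$ along $c_0$}.
\end{defn}

\noindent In $X'$ the point $P$ has been replaced by $a+1$ regular points, while the far endpoints of the twins have become a single point $P'$. Its cone angle is the sum of the cone angles at those endpoints. The glued segments form a star centered at $P'$, and the complements of the two stars are isometric. If all the endpoints are regular, then $P'$ has order $a$. If one of them is a branch point, then $X'$ has fewer branch points than $X$.

\subsection{Merging the branch points} We now reverse the surgery of breaking up.

\begin{prop}\label{prop:merge}
Let $\rho$ be a totally hyperbolic representation which is the holonomy of a branched hyperbolic structure. Then it is the holonomy of a structure with at most one branch point.
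\end{prop}

\begin{proof}
Let $X$ have holonomy $\rho$ and at least two branch points. It suffices to lower their number. Fix a branch point $P$. Let $d$ be the distance from $P$ to the other branch points, let $c$ be a shortest path realizing it, and let $\lambda$ be the length of a shortest essential loop based at $P$. Such a loop is simple, because its two halves are shortest paths from $P$. We distinguish two cases.

\medskip

\textit{Case 1: $\lambda\ge2d$.} The twins of $c$ have no branch point in their interior. If two of them met away from $P$, or if one of them met itself, we would obtain an essential loop at $P$. Its length would be less than $2d$, unless two twins share their far endpoint. In that case these two twins form an essential simple closed curve. They have the same developed image, so the holonomy of this curve fixes a point of $\hyp$, which contradicts total hyperbolicity. Hence the twins form a star, and moving $P$ along $c$ lowers the number of branch points.

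\medskip

\textit{Case 2: $\lambda<2d$.} Set $\tau=\lambda/10$. The ball $D$ of radius $3\tau$ about $P$ is a disc containing no other branch point. We may therefore move $P$ along the initial segment of $c$ of length $\tau$. Let $X'$, $P'$, $d'$ and $\lambda'$ be the resulting data. The rest of $c$ is untouched, so
\begin{equation}\label{eq:dprime}
  d'\le d-\tau .
\end{equation}
We claim that if $\lambda'<2d'$, then
\begin{equation}\label{eq:lprime}
  \sinh(\lambda'/2)\ge e^{-\tau}\sinh(\lambda/2).
\end{equation}

\noindent Let $\gamma'$ be a shortest essential loop at $P'$. It is simple, so its holonomy $A$ is hyperbolic. Since $\lambda'<2d'$, it is a geodesic with no branch point in its interior. Hence $\sinh(\lambda'/2)=s_{w'}(A)$, where $w'$ is the developed image of $P'$. Let $w$ be the corresponding developed image of $P$, so that $\dist(w,w')=\tau$.

\smallskip

\noindent The closed ball of radius $\tau$ about $P'$ lies in the disc that replaces $D$, and so $\lambda'>2\tau$. The point of $\gamma'$ at arc length $s$ is at distance $\min(s,\lambda'-s)$ from $P'$. Therefore $\gamma'$ meets the star of $P'$ only at its two ends, where it may run along an arm. Read $\gamma'$ as a path in $X$. At each end, either discard the arm it follows or add a twin path leading back to $P$. This gives a loop at $P$ in the same homotopy class, of length at most $\lambda'+2\tau$. Let $\gamma$ be its geodesic representative based at $P$, and let $L\le\lambda'+2\tau$ be the length of $\gamma$. There are three possibilities.
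\begin{itemize}
  \item[1.] $\gamma$ passes through a branch point other than $P$. Then $L\ge2d\ge2d'+2\tau>\lambda'+2\tau$, which is impossible.
  \item[2.] $\gamma$ passes through $P$ in its interior. Then $L\ge2\lambda$, so $\lambda'>\lambda$ and \eqref{eq:lprime} holds.
  \item[3.] $\gamma$ has no branch point in its interior. Then $\sinh(\lambda/2)\le\sinh(L/2)=s_w(A)$, and \eqref{eq:lprime} follows from \eqref{eq:loglip}.
\end{itemize}
This proves the claim.

\smallskip

\noindent We repeat the step as long as we remain in Case 2. Let $d_0$ and $\lambda_0$ be the initial values. By \eqref{eq:dprime}, the lengths of the steps add up to less than $d_0$. By \eqref{eq:lprime}, we then have $\sinh(\lambda/2)\ge e^{-d_0}\sinh(\lambda_0/2)$ before every step. The lengths of the steps are thus bounded below, and we reach Case 1 after finitely many of them.
\end{proof}

\section{Representations with positive systole}\label{sec:thick}

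\noindent In this section we prove Theorem \ref{thm:B}, which is the simpler of the two. We use the following terminology.

\begin{defn}
A subset $K\subset\mathcal M_g$ is \textit{$k$-thick} if every $X\in K$ belongs to a holomorphic family over an open subset of $\C^k$, all of whose members lie in $K$, and whose map to Teichm\"uller space has discrete fibres.
\end{defn}

\subsection{A compact set of Riemann surfaces} Fix $\varepsilon>0$ and an integer $e>0$. Let $K(e,\varepsilon)\subset\mathcal M_g$ be the set of Riemann surfaces carrying a branched hyperbolic structure whose holonomy $\rho$ satisfies $\eu(\rho)=e$ and $\sys(\rho)\ge\varepsilon$.

\begin{lem}\label{lem:compact}
The set $K(e,\varepsilon)$ is compact and $(2g-2-e)$-thick.
\end{lem}

\begin{proof}
Thickness follows from \eqref{eq:volume} and Lemma \ref{lem:break}. By the Schwarz--Pick lemma, a developing map is $1$-Lipschitz for the uniformizing metric of $X$. Hence every simple closed geodesic for that metric has length at least $\varepsilon$, and $K(e,\varepsilon)$ is relatively compact by Mumford's criterion \cite{Mum}.

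\smallskip

\noindent Now let $X_n\in K(e,\varepsilon)$ converge to $X$. Choose markings such that the uniformizing representations $j_n$ of $X_n$ converge to the one of $X$. Normalize the developing maps $f_n\colon\hyp\longrightarrow\hyp$, with holonomies $\rho_n$, so that they fix a point $o$. Then $\dist(o,\rho_n(\gamma)o)\le\dist(o,j_n(\gamma)o)$ for every $\gamma$. Along a subsequence, $\rho_n$ converges to a representation $\rho$, and $f_n$ converges to a $\rho$-equivariant holomorphic map $f$. By continuity $\eu(\rho)=e$ and $\sys(\rho)\ge\varepsilon$. In particular $\rho$ has no fixed point in $\hyp$, so $f$ is not constant. Thus $X\in K(e,\varepsilon)$.
\end{proof}

\subsection{A maximum principle} The next statement extends the theorem of Diaz from subvarieties to compact sets. The argument is that of Grushevsky--Krichever \cite[Theorem 4.4]{GK}, with their successive maximizations replaced by a single one.

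\begin{prop}\label{prop:diaz}
If $K\subset\mathcal M_g$ is non-empty, compact and $k$-thick, then $k\le g-2$.
\end{prop}

\begin{proof}
For $X\in K$ and distinct points $x,y\in X$, let $\eta$ be the unique meromorphic differential with simple poles of residues $1$ and $-1$ at $x$ and $y$, no other poles, and purely imaginary periods. The function $h=\operatorname{Re}\int\eta$ is single-valued on $X\setminus\{x,y\}$, and is defined up to an additive constant. Let $z_1,\dots,z_{2g}$ be the zeros of $\eta$, listed with multiplicity, and set
\begin{equation}
  F(X,x,y)=\sum_{i,j}\big(h(z_i)-h(z_j)\big)^2 .
\end{equation}
This is a continuous non-negative function of the triple.

\smallskip

\noindent We first check that $F$ extends continuously by zero to the triples with $x=y$. Let $(X_n,x_n,y_n)$ converge to $(X,x,x)$ in a local universal family. The spaces $H^0(X,K_X(x+y))$ form a vector bundle over all triples, and we fix a continuous norm on it. Along a subsequence, $\eta_n/\|\eta_n\|$ converges to a non-zero element $\xi\in H^0(X,K_X(2x))$ with purely imaginary periods. Such a differential cannot be holomorphic, so it has a double pole at $x$. Hence the zeros of $\eta_n$ stay away from $x$. Moreover, the residues of $\eta_n/\|\eta_n\|$ tend to infinity, so $\|\eta_n\|\to0$. The differences $h_n(z_i)-h_n(z_j)$ are $\|\eta_n\|$ times bounded quantities, and they tend to zero as claimed.

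\smallskip

\noindent The space of all triples with $X\in K$ is compact. Therefore $F$ attains its maximum at some triple $(X,x,y)$, and we may take $x\ne y$. Assume that $k\ge g-1$, and consider a family through $X$ as in the definition of thickness. The triples near $(X,x,y)$ in this family form a complex manifold $N$ of dimension $k+2\ge g+1$. Fix a symplectic basis of cycles $\alpha_i,\beta_i$ avoiding $x$ and $y$. Over $N$ there is a unique differential $\eta'$ with the prescribed poles and residues whose $\alpha$-periods are constant and equal to those of $\eta$ at the base point. It depends holomorphically on the triple. Requiring its $\beta$-periods to be constant as well imposes $g$ holomorphic equations. These define an analytic set of positive dimension at the base point, and on this set $\eta'=\eta$.

\smallskip

\noindent Choose a non-constant holomorphic disc in this set, centered at the base point. After a finite base change the zeros $z_i$ vary holomorphically over the disc, and so do the relative periods $p_{ij}=\int_{z_j}^{z_i}\eta$. The function $F=\sum(\operatorname{Re}p_{ij})^2$ has Laplacian $2\sum|p_{ij}'|^2$ and attains its maximum at the center. It is therefore constant, and so are all the $p_{ij}$.

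\smallskip

\noindent On a smaller disc, possibly away from the center, the multiplicities of the zeros are constant. There we have a family in a stratum of meromorphic differentials along which all absolute and relative periods are constant. These periods are local coordinates on the stratum, see \cite[\S2]{BCGGM}, so the isomorphism class of the triple is constant. But the map to Teichm\"uller space has discrete fibres and $X$ has finitely many automorphisms. Hence the disc is constant in $N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $\varepsilon=\sys(\rho)>0$. Then $\rho$ is totally hyperbolic. By Theorem \ref{thm:lin}, the integer $e=|\eu(\rho)|$ is positive and $K(e,\varepsilon)$ is not empty. Lemma \ref{lem:compact} and Proposition \ref{prop:diaz} give $2g-2-e\le g-2$, that is, $e\ge g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
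In a finitely generated discrete subgroup of $\psl$, the translation lengths of the hyperbolic elements are bounded away from zero. Thus $\sys(\rho)=0$ forces some essential simple closed curve to be non-hyperbolic.
\end{proof}

\section{Structures with one branch point}\label{sec:onepoint}

\subsection{A necessary condition} In view of Proposition \ref{prop:merge}, the remaining task is to prove the following estimate.

\begin{prop}\label{prop:area}
Let $X$ be a branched hyperbolic structure of genus $g$ with no branch point other than a point $P$. If its holonomy $\rho$ is totally hyperbolic, then $\area(X)>4\pi g/9$.
\end{prop}

\noindent We keep these assumptions throughout the section. The \textit{cut locus} of $P$ is the set of points joined to $P$ by more than one shortest path. It is a finite graph, and its complement is an open disc, star-shaped about $P$. Fix a radius
\begin{equation}
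  0.88<t<\arcsinh1=0.8813\dots
\end{equation}
which is neither the distance from $P$ to a vertex of the cut locus, nor half the length of a geodesic loop at $P$. Only finitely many values are excluded. Let $B$ be the closed ball of radius $t$ about $P$.

\smallskip

\noindent By the choice of $t$, the ball $B$ is a compact subsurface. Its boundary consists of circular arcs of radius $t$, which meet at finitely many \textit{corners}. A smooth point of $\partial B$ is joined to $P$ by one shortest path. A corner $z$ is joined to $P$ by exactly two, and they make an angle $\psi_z\in(0,\pi)$ at $z$. We refer to all these paths as \textit{radii}.

\subsection{The ball is planar}

\begin{lem}\label{lem:planar}
The surface $B$ has genus zero.
\end{lem}

\begin{proof}
For a point $z\in B$ in the interior of an edge of the cut locus, let $\gamma_z$ be the loop formed by the two shortest paths from $P$ to $z$. It is simple, essential and of length at most $2t$. Distinct loops of this kind meet only at $P$. They generate $\pi_1(B,P)$, because any loop in $B$ can be made transverse to the cut locus, and its arcs between consecutive crossings can then be contracted radially.

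\smallskip

\noindent If $B$ had positive genus, two of these loops would have non-zero algebraic intersection. They would cross exactly once, at $P$, and so they would form a basis of a handle $T$. Their holonomies are hyperbolic and satisfy $s_w\le\sinh t<1$, where $w$ is the developed image of $P$. By the first part of Lemma \ref{lem:traces} we would have $-2\le\kappa(T)\le18$, contradicting Lemma \ref{lem:handle}.
\end{proof}

\noindent A \textit{region} is the closure $Q$ of a component of $X\setminus B$. Let $h_Q$ be its genus and $b_Q$ its number of boundary components, and set $x_Q=-\chi(Q)=2h_Q+b_Q-2$. Since $B$ is connected and planar, additivity of the Euler characteristic gives $g=\sum_Q(h_Q+b_Q-1)$. Discs contribute nothing to this sum, and so
\begin{equation}\label{eq:genus}
  g\le\sum_{Q\text{ not a disc}}(x_Q+1).
\end{equation}

\subsection{The area attached to a region} We enlarge each region by adding some pieces of $B$. The construction is the usual decomposition of a union of balls, see \cite{Ede}, and the proof of disjointness is the one used for Delaunay cells in \cite{MS}.

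\smallskip

\noindent Let $z\in\widetilde X$ be a lift of a point of $\partial B$. The open disc $D_z$ of radius $t$ about $z$ contains no lift of $P$, so it develops isometrically onto a disc of $\hyp$. Let $K_z$ be the convex hull of $z$ and of the lifts of $P$ lying on $\partial D_z$. If $z$ is a smooth point, then $K_z$ is a radius. If $z$ is a corner, then $K_z$ is an isosceles triangle with two sides of length $t$ and apex angle $\psi_z$. We call its base a \textit{chord}, and we denote by $\delta_z$ the length of the chord and by $\omega_z$ the base angle. In both cases $K_z$ projects into $B$. Let $K_z^\circ$ be obtained from $K_z$ by removing the face opposite to $z$, that is, the lift of $P$ or the closed chord.

\begin{lem}\label{lem:disjoint}
The sets $K_z^\circ$ are pairwise disjoint.
\end{lem}

\begin{proof}
Suppose that $z\ne z'$ and that $y\in K_z^\circ\cap K_{z'}^\circ$. Then $y\in D_z\cap D_{z'}$. The image of $D_z\cap D_{z'}$ is open and closed in the connected set $\dev(D_z)\cap\dev(D_{z'})$, so it is all of it. It follows that $\dev$ is injective on $D_z\cup D_{z'}$. It also follows that a point of $\partial D_z$ which develops into $\dev(D_{z'})$ lies in $D_{z'}$. Hence the lifts of $P$ on $\partial D_z$ develop to points at distance at least $t$ from $\dev(z')$.

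\smallskip

\noindent Consider the closed half-plane of points at least as close to $\dev(z)$ as to $\dev(z')$. It contains the images of all the vertices of $K_z$, and it contains $\dev(z)$ in its interior. Therefore $\dev(y)$ is strictly closer to $\dev(z)$ than to $\dev(z')$. Exchanging the roles of $z$ and $z'$ gives a contradiction.
\end{proof}

\noindent Fix a region $Q$. Each arc of $\partial Q$ spans a circular sector at $P$, and we let $\Theta$ be the sum of the angles of these sectors. With sums running over the corners of $Q$, we define its \textit{perimeter} and its \textit{extended area} by
\begin{equation}\label{eq:defA}
  p_Q=\sum_z\delta_z,\qquad
  A_Q=\area(Q)+(\cosh t-1)\,\Theta+\sum_z\big(\pi-\psi_z-2\omega_z\big).
\end{equation}
The last two terms of $A_Q$ are the areas of the sectors and of the triangles. By Lemma \ref{lem:disjoint},
\begin{equation}\label{eq:sumA}
  \area(X)\ge\sum_QA_Q .
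\end{equation}
Seen from $Q$, the boundary arcs have geodesic curvature $-\coth t$ and total length $\Theta\sinh t$, and the exterior angle at a corner $z$ is $\psi_z$. The Gauss--Bonnet formula for $Q$ reads
\begin{equation}\label{eq:GB}
  \area(Q)=2\pi x_Q+\sum_z\psi_z-\Theta\cosh t .
\end{equation}

\begin{lem}\label{lem:lower}
If $Q$ is not a disc, then $A_Q\ge1.83\,x_Q+p_Q/2$.
\end{lem}

\begin{proof}
Set $C=\cosh t$ and $\sigma=\sinh t$. Eliminating $\Theta$ from \eqref{eq:defA} and \eqref{eq:GB} yields
\[
  A_Q=\frac{\area(Q)}{C}+2\pi\Big(1-\frac1C\Big)x_Q+\sum_z\Big(\pi-2\omega_z-\frac{\psi_z}C\Big).
\]
Since $C>1.4128$, we have $2\pi(1-1/C)>1.83$. It remains to show that the term of a corner $z$ is at least $\delta_z/2$. Let $u=\psi_z/2$. Half of $K_z$ is a right triangle with hypotenuse $t$, so $\cot\omega_z=C\tan u$ and $\sinh(\delta_z/2)=\sigma\sin u$. We must therefore show that
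\[
  \varphi(u)=2\arctan(C\tan u)-\frac{2u}C-\arcsinh(\sigma\sin u)
\]
is non-negative on $(0,\pi/2)$. A direct computation gives
\[
  \varphi'(u)=v\,\Big(\frac{2v}C-1\Big),\qquad\text{where}\quad v=\frac{\sigma\cos u}{\sqrt{1+\sigma^2\sin^2u}} .
\]
As $v$ is positive and decreasing, $\varphi$ first increases and then decreases. At the two ends of the interval its limits are $0$ and $\pi(1-1/C)-t>0.915-0.882>0$. The claim follows.
\end{proof}

\noindent For regions of small complexity this estimate is not enough, and we use the hyperbolicity of their boundary curves.

\begin{lem}\label{lem:quant}
For every region $Q$, either $A_Q\le p_Q$ or $A_Q\ge2\pi-p_Q$.
\end{lem}

\begin{proof}
We show that $A_Q$ lies within $p_Q$ of $2\pi\Z$. By \eqref{eq:defA} and \eqref{eq:GB},
\begin{equation}\label{eq:turning}
  A_Q=2\pi x_Q+\sum_z(\pi-2\omega_z)-\Theta .
\end{equation}
If some component of $\partial Q$ has no corner, then it is the whole circle about $P$. In that case $\Theta$ is the cone angle at $P$ and $A_Q\in2\pi\Z$. Otherwise, let $\Gamma$ be a component of $\partial Q$, oriented with $Q$ on its left. The chords of its corners form a closed polygon homotopic to $\Gamma$, with all its vertices at $P$. Between the chords of consecutive corners $z$ and $z'$, the polygon turns by $\pi-\omega_z-\theta-\omega_{z'}$, where $\theta$ is the angle of the intermediate sector. Thus the last two terms of \eqref{eq:turning} add up to the total turning of these polygons. It suffices to show that the total turning of each polygon lies within its length of $2\pi\Z$.

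\smallskip

\noindent The curve $\Gamma$ is simple, so its holonomy $M$ is hyperbolic or trivial. In either case $M$ fixes a point $\xi\in\partial\hyp$. Develop the polygon to an $M$-periodic broken geodesic, and let $\phi\in\R/2\pi\Z$ be the angle from the direction of $\xi$ to the direction of motion. Along a side we have $|\phi'|=|\sin\phi|\le1$. At a vertex, $\phi$ jumps by the turning angle. After one period $\phi$ returns to its initial value, because $M$ fixes $\xi$. This proves the claim.
\end{proof}

\subsection{Annular regions} When $x_Q=0$, Lemma \ref{lem:lower} is useful only if the perimeter is bounded below.

\begin{lem}\label{lem:annulus}
If $Q$ is an annulus, then $p_Q>4\arcsinh1>3.52$.
\end{lem}

\begin{proof}
Let $\Gamma_1,\Gamma_2$ be the components of $\partial Q$, with the boundary orientation. Choose radii $r_1,r_2$ from $P$ to smooth points of $\Gamma_1,\Gamma_2$. A regular neighborhood of $Q\cup r_1\cup r_2$ is a handle $T$. Let $\beta_j=r_j\Gamma_jr_j^{-1}$, and let $\alpha$ be the loop that follows $r_1$, crosses $Q$ and returns along $r_2$. Then $\{\alpha,\beta_1\}$ is a basis of $\pi_1(T,P)$ and $\beta_2=\alpha^{-1}\beta_1^{-1}\alpha$. Hence $M_1=\rho(\beta_1)$ and $M_2=\rho(\beta_2)$ are hyperbolic with the same translation length. Since $\beta_1\beta_2$ is the commutator of a basis, and conjugation and inversion preserve the sign of the trace, we have $\kappa(T)=\tr(M_1M_2)$.

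\smallskip

\noindent As a loop based at $P$, each $\beta_j$ is homotopic to the polygon of chords of $\Gamma_j$. Let $p_j$ be the length of this polygon, so that $p_Q=p_1+p_2$, and let $w$ be the developed image of $P$. If $p_Q\le4\arcsinh1$, then
\[
  s_w(M_1)\,s_w(M_2)\le\sinh(p_1/2)\sinh(p_2/2)\le\sinh^2(p_Q/4)\le1 .
\]
The second part of Lemma \ref{lem:traces} then gives $-2\le\kappa(T)\le6$, contradicting Lemma \ref{lem:handle}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Proposition \ref{prop:area}]
By \eqref{eq:genus} and \eqref{eq:sumA}, and since $4\pi/9<1.4$, it suffices to show that every region $Q$ other than a disc satisfies
\begin{equation}\label{eq:goal}
  A_Q\ge1.4\,(x_Q+1).
\end{equation}
We drop the subscripts and distinguish three cases.
\begin{itemize}
  \item[1.] $x=0$. Lemmas \ref{lem:lower} and \ref{lem:annulus} give $A\ge p/2>1.76$.
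  \smallskip
  \item[2.] $1\le x\le3$. We apply Lemma \ref{lem:quant}. If $A\le p$, then Lemma \ref{lem:lower} gives $A\ge1.83\,x+A/2$, and so $A\ge3.66\,x\ge1.4\,(x+1)$. If $A\ge2\pi-p$, then Lemma \ref{lem:lower} gives $A\ge1.83\,x+\pi-A/2$. Hence $A\ge1.22\,x+2.09$, which exceeds $1.4\,(x+1)$ for $x\le3$.
  \smallskip
  \item[3.] $x\ge4$. Lemma \ref{lem:lower} gives $A\ge1.83\,x\ge1.4\,(x+1)$.
\end{itemize}
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\rho$ be totally hyperbolic. By Theorem \ref{thm:lin} and Proposition \ref{prop:merge}, after reversing the orientation of $S$ if necessary, $\rho$ is the holonomy of a branched hyperbolic structure $X$ with at most one branch point. By \eqref{eq:volume} and Proposition \ref{prop:area},
\[
  2\pi\,|\eu(\rho)|=\area(X)>\frac{4\pi g}9 .
\]
Therefore no representation with $|\eu(\rho)|\le2g/9$ is totally hyperbolic.
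\end{proof}

\end{document}
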